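\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bt}{\mathbf t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Bilinear maximal bounds for degenerate surfaces]
{A short proof of the bilinear maximal bounds for degenerate surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lee and Shuin on
$L^p\times L^q\to L^r$ boundedness of the biparametric maximal function
associated with the surface $|y|^{a_1}+|z|^{a_2}=1$ in $\R^n\times\R^n$,
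$n\ge2$. The proof uses neither the spherical maximal theorems of Stein and
Bourgain nor bilinear interpolation, and it treats all $a_1,a_2\ge1$ at once.
The only oscillatory integral it needs is the Fourier transform of a Gaussian.
The same argument gives the sharp range, apart from borderline cases, for the
multilinear version of the operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$, and let $\sigma$ be the rotation invariant probability measure on
$\mathbb S^{n-1}$. We denote the spherical means of $|f|$ by
\[
 \fA f(x,\rho)=\int_{\mathbb S^{n-1}}|f(x-\rho\omega)|\,d\sigma(\omega),
 \qquad \rho>0 .
\]
The spherical maximal function $\sup_{\rho>0}\fA f(\cdot,\rho)$ is bounded on
$L^p(\R^n)$ exactly when $p>n/(n-1)$. This is due to Stein \cite{Stein} for
$n\ge3$ and to Bourgain \cite{Bourgain} in the much harder case $n=2$. In this
note we prove directly a bilinear estimate which was originally deduced from
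these two theorems.

\subsection*{Bilinear spherical maximal function}
Maximal averages of $f(x-ty)g(x-tz)$ over $(y,z)\in\mathbb S^{2n-1}$ were
considered in \cite{GGIPS,BGHHO,HHY}. Jeong and Lee \cite{JL} found the optimal
range of exponents. They sliced the sphere so as to dominate the operator by the
product of a Hardy--Littlewood and a spherical maximal function. For endpoint
questions, Bhojak--Choudhary--Shrivastava--Shuin \cite{BCSS} modified the
slicing argument. They applied H\"older's inequality in the radius and obtained
the majorant $\cN_sf\,\cN_{s'}g$, where, up to an inessential weight,
\[
 \cN_sf(x)=\sup_{k\in\Z}\Big(\int_1^2\fA f(x,2^k\rho)^s\,d\rho\Big)^{1/s},
 \qquad 1\le s<\infty .
\]
See \cite{Borges} for a survey of the subject.

\subsection*{Maximal functions associated with degenerate surfaces}
For $\ba=(a_1,a_2)\in[1,\infty)^2$, let $\mu$ be the normalized surface measure
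on
\[
 S^{\ba}=\{(y,z)\in\R^n\times\R^n:\ |y|^{a_1}+|z|^{a_2}=1\},
\]
and put
\[
 \mathcal A^{\ba}_{\bt}(f,g)(x)=\int_{S^{\ba}}f(x-t_1y)\,g(x-t_2z)\,d\mu(y,z),
 \qquad
 \fM^{\ba}(f,g)=\sup_{t_1,t_2>0}|\mathcal A^{\ba}_{\bt}(f,g)| .
\]
Our aim is a simpler proof of the following result.

\begin{thm}[Lee--Shuin {\cite[Theorem 1.2]{LS}}]\label{main}
Let $n\ge2$, $\ba\in[1,\infty)^2$, $1<p,q\le\infty$, and $1/r=1/p+1/q$. If
\begin{equation}\label{range}
 \frac1{p'}+\frac1{q'}>\frac1n,\qquad
 \frac1{a_1}+\frac1{q'}>\frac1n,\qquad
 \frac1{p'}+\frac1{a_2}>\frac1n,
\end{equation}
then $\|\fM^{\ba}(f,g)\|_{r}\lesssim\|f\|_{p}\|g\|_{q}$.
\end{thm}

Since $(a-n)_+/(an)=(1/n-1/a)_+$, these exponents form precisely the set
$\mathcal P^{\ba}$ of \cite{LS}. The range is sharp up to its boundary; see
\cite{LS} or Theorem \ref{multi} below. Lacunary and Heisenberg group versions
appear in \cite{BF} and \cite{BGR}, respectively.

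The proof in \cite{LS} distinguishes three cases, according to the position of
$n$ relative to $a_1$ and $a_2$. It splits the operator into dyadic pieces as
needed, estimates the pieces by the theorems of Stein and Bourgain, and
interpolates the resulting bilinear bounds, in a range which includes $r<1$.
Here we cut the surface into two halves and apply H\"older's inequality once on
each. This reduces Theorem \ref{main} to a linear estimate.

\begin{prop}\label{linear}
Let $1<s<\infty$ and $1<p\le\infty$. If $1/s'<n/p'$, then $\cN_s$ is bounded on
$L^p(\R^n)$.
\end{prop}

The closest earlier work is \cite{BCSS}. The idea of using H\"older's inequality
in the radius comes from there, and Proposition \ref{linear} is contained in
\cite[Theorem 1.7(C)]{BCSS}. A related estimate goes back to Chen and Lin
\cite{CL}. We do not quote these results, but give a different and elementary
proof of the proposition. It rests on the fact that the Fourier transform of the
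weighted spherical means in the variable $\rho^2$ is a convolution with a
complex Gaussian. We borrow this device from the work of Magyar \cite{Magyar} and
Magyar--Stein--Wainger \cite{MSW} on lattice spheres. Its $L^{n/(n-1)}$ bound
just fails to be integrable in the dual variable, but it belongs to $L^{s'}$ for
every finite $s$. For this reason the case $n=2$ needs no extra work. The
comparison of two maximal functions through a square function is a standard
method of Stein, and the factorization in Section \ref{sec:last} is the familiar
proof of the Riesz--Thorin theorem for positive operators.

\subsection*{Notations}
Primes denote conjugate exponents; in particular $n'=n/(n-1)$. Constants implied
by $\lesssim$ and $\sim$ depend only on $n$, $\ba$, and the exponents. All
functions are Borel, and pointwise inequalities hold at every point. (The
superlevel sets of $\fM^{\ba}(f,g)$ are projections of Borel sets, hence
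Lebesgue measurable.)

We write $M$ for the Hardy--Littlewood maximal operator. It is of weak type
$(1,1)$, it is bounded on $L^p$ for $p>1$, and it dominates convolution with the
$L^1$-normalized dilates of a Gaussian. We also use the Plancherel,
Hausdorff--Young, and Marcinkiewicz theorems, the last in the form
\cite[Theorem 1.3.2]{Grafakos}: a sublinear operator of weak types $(p_0,p_0)$
and $(p_1,p_1)$, $p_0<p_1$, with constants $C_0$ and $C_1$ has $L^p$ norm
$\lesssim C_0^{1-\vartheta}C_1^{\vartheta}$ when
$1/p=(1-\vartheta)/p_0+\vartheta/p_1$ and $0<\vartheta<1$.

\subsection*{Organization of the paper}
Section \ref{sec:proof} contains the whole proof of Theorem \ref{main}. Section
\ref{sec:multi}, which is not needed for that proof, extends the argument to any
number of functions and shows that the ranges are sharp.

\section{Proof of Theorem \ref{main} and Proposition \ref{linear}}
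\label{sec:proof}

Throughout, we may take $f,g\ge0$.

\subsection{Proof of Theorem \ref{main}}\label{sec:reduction}
We assume Proposition \ref{linear} for the moment. Up to a null set, $S^{\ba}$
consists of the points $(\rho_1\omega_1,\rho_2\omega_2)$ with
$\omega_1,\omega_2\in\mathbb S^{n-1}$ and
\[
 \rho_1=u^{1/a_1},\qquad \rho_2=(1-u)^{1/a_2},\qquad 0<u<1 .
\]
The three coordinate directions are orthogonal, so $d\mu$ is a constant multiple
of
\[
 (\rho_1\rho_2)^{n-1}(\dot\rho_1^2+\dot\rho_2^2)^{1/2}\,
 du\,d\sigma(\omega_1)\,d\sigma(\omega_2).
\]
We have $|\dot\rho_j|\ge1/a_j$ and $\min_j|\dot\rho_j|\le2$. Hence
$(\dot\rho_1^2+\dot\rho_2^2)^{1/2}\sim|\dot\rho_1\dot\rho_2|$, and
\begin{equation}\label{polar}
 \mathcal A^{\ba}_{\bt}(f,g)(x)\sim\int_0^1h_1(u)\,h_2(1-u)\,du,
\end{equation}
where
\[
 h_1(u)=u^{\frac n{a_1}-1}\fA f(x,t_1u^{1/a_1}),\qquad
 h_2(u)=u^{\frac n{a_2}-1}\fA g(x,t_2u^{1/a_2}).
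\]
The hypotheses are symmetric in $(f,p,a_1)$ and $(g,q,a_2)$, so it suffices to
treat the integral over $0<u<1/2$.

Let $I_k=(2^{-k-1},2^{-k})$, $k\ge0$. On $I_k$, the substitution
$\rho=t_1u^{1/a_1}$ gives $du\sim2^{-k}d\rho/\rho$, and $\rho$ stays within two
consecutive dyadic intervals. Thus, for $1<s<\infty$ and uniformly in $t_1$,
\begin{equation}\label{dyadic}
 \|h_1\|_{L^s(I_k)}\lesssim 2^{-k(\frac n{a_1}-\frac1{s'})}\,\cN_sf(x).
\end{equation}
We sum \eqref{dyadic} over $k$, and we use its analogue for $h_2$ with $k=0$. If
$1/s'<n/a_1$, H\"older's inequality gives
\begin{equation}\label{pointwise}
 \int_0^{1/2}h_1(u)\,h_2(1-u)\,du
 \le\|h_1\|_{L^s(0,1)}\|h_2\|_{L^{s'}(I_0)}
 \lesssim\cN_sf(x)\,\cN_{s'}g(x).
\end{equation}

It remains to choose $s$. The numbers $\alpha=\min\{n/p',n/a_1\}$ and
$\beta=n/q'$ are positive, and the first two conditions in \eqref{range} say
that $\alpha+\beta>1$. Take
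\[
 \frac1{s'}=\frac{\alpha}{\alpha+\beta}<\alpha,\qquad
 \frac1s=\frac{\beta}{\alpha+\beta}<\beta .
\]
Then \eqref{pointwise} holds, and its right side does not depend on $\bt$. By
H\"older's inequality and Proposition \ref{linear},
\[
 \|\cN_sf\,\cN_{s'}g\|_r\le\|\cN_sf\|_p\|\cN_{s'}g\|_q\lesssim\|f\|_p\|g\|_q .
 \qed
\]

\subsection{An estimate by Gaussians}
We first prove Proposition \ref{linear} for $p\ge n'$.

\begin{lemma}\label{gauss}
If $1\le s<\infty$ and $n'\le p\le\infty$, then $\cN_s$ is bounded on
$L^p(\R^n)$.
\end{lemma}

\begin{proof}
The operator $\cN_s$ increases with $s$ and is trivially bounded on $L^\infty$.
So we may assume that $s\ge n$ and, by interpolation, that $p=n'$. For
$\lambda\in\R$, put $\zeta=1+i\lambda$ and
\[
 G_k^\lambda f(x)=\int_{\R^n}f(x-2^ky)\,e^{-\pi\zeta|y|^2}dy,\qquad
 G^\lambda f=\sup_{k\in\Z}|G_k^\lambda f| .
\]
For $0\le f\in L^{n'}$, polar coordinates with $u=|y|^2$ give
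\[
 G_k^\lambda f(x)=c_n\int_0^\infty
 \Big[u^{\frac n2-1}e^{-\pi u}\,\fA f(x,2^k\sqrt u)\Big]e^{-\pi i\lambda u}\,du .
\]
The function in brackets is integrable (take $\lambda=0$), and it is comparable
to $\fA f(x,2^k\sqrt u)$ for $1\le u\le4$. Since $s\ge2$, the Hausdorff--Young
inequality for the inverse Fourier transform yields
\begin{equation}\label{HY}
 \cN_sf(x)\lesssim\Big(\int_\R G^\lambda f(x)^{s'}d\lambda\Big)^{1/s'} .
\end{equation}

Now we estimate $G^\lambda$. Taking absolute values inside the integral gives
$G^\lambda f\lesssim Mf$, so $G^\lambda$ is of weak type $(1,1)$ uniformly in
$\lambda$. For an $L^2$ bound we write
\[
 G^\lambda f\le|\zeta|^{-n/2}G^0f
 +\Big(\sum_{k\in\Z}\big|G_k^\lambda f-\zeta^{-n/2}G_k^0f\big|^2\Big)^{1/2}.
\]
The operator $G_k^\lambda-\zeta^{-n/2}G_k^0$ has the Fourier multiplier
$\zeta^{-n/2}(e^{-w/\zeta}-e^{-w})$, where $w=\pi4^k|\xi|^2$. Since
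$|1-1/\zeta|\le1$ and $\operatorname{Re}(1/\zeta)=|\zeta|^{-2}\le1$,
\[
 |e^{-w/\zeta}-e^{-w}|\le\min\{w,\,2e^{-w/|\zeta|^2}\}
 \le2\min\{w,\,1,\,|\zeta|^2/w\}.
\]
The sum over $k$ of the squares of these quantities is $O(1+\log|\zeta|)$,
uniformly in $\xi$. Therefore, by Plancherel's theorem,
\[
 \|G^\lambda f\|_2\lesssim|\zeta|^{-n/2}(1+\log|\zeta|)^{1/2}\|f\|_2 .
\]
Marcinkiewicz interpolation with $\vartheta=2/n$, which is not needed when
$n=2$, gives
\begin{equation}\label{Gbound}
 \|G^\lambda f\|_{n'}\lesssim|\zeta|^{-1}(1+\log|\zeta|)^{1/n}\|f\|_{n'} .
\end{equation}
Finally, $1<s'\le n'$. So \eqref{HY}, Minkowski's integral inequality, and
\eqref{Gbound} show that
\[
 \|\cN_sf\|_{n'}\lesssim
 \Big(\int_\R\|G^\lambda f\|_{n'}^{s'}\,d\lambda\Big)^{1/s'}
 \lesssim\|f\|_{n'} . \qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{linear}}\label{sec:last}
Choose $\theta$ with $1/s'<\theta<\min\{1,n/p'\}$, and define
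$\tau\in(1,\infty)$ by $1/s=(1-\theta)+\theta/\tau$. Factor
\[
 f=f_0^{1-\theta}f_1^{\theta},\qquad
 f_0=f^{\frac n{n-\theta}},\qquad f_1=f^{\frac{n-1}{n-\theta}} .
\]
H\"older's inequality, first on the sphere and then in the radius, gives
\[
 \cN_sf\le(\cN_1f_0)^{1-\theta}(\cN_\tau f_1)^{\theta}
 \lesssim(Mf_0)^{1-\theta}(\cN_\tau f_1)^{\theta}.
\]
Let $p_0=p(n-\theta)/n$ and $p_1=n'p_0$, so that
$1/p=(1-\theta)/p_0+\theta/p_1$. The condition $\theta<n/p'$ means that $p_0>1$,
and hence $p_1>n'$. By H\"older's inequality, the boundedness of $M$, and Lemma
\ref{gauss},
\[
 \|\cN_sf\|_p\lesssim\|f_0\|_{p_0}^{1-\theta}\|f_1\|_{p_1}^{\theta}=\|f\|_p .
 \qed
\]

\begin{rem}
Lemma \ref{gauss} was applied only with $p>n'$. In that range it follows at once
from the theorems of Stein and Bourgain. If these are taken for granted, as in
\cite{LS}, then Sections \ref{sec:reduction} and \ref{sec:last} alone prove
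Theorem \ref{main}.
\end{rem}

\section{Multilinear generalizations}\label{sec:multi}

Let $m\ge2$ and $\ba\in[1,\infty)^m$. Let $\mu$ now be the normalized surface
measure on $\{\sum_{j=1}^m|y_j|^{a_j}=1\}\subset(\R^n)^m$, and for
$\mathbf f=(f_1,\dots,f_m)$ put
\[
 \mathcal A^{\ba}_{\bt}(\mathbf f)(x)=\int\prod_{j=1}^mf_j(x-t_jy_j)\,d\mu(y),
 \qquad
 \fM^{\ba}(\mathbf f)=\sup_{t_1,\dots,t_m>0}|\mathcal A^{\ba}_{\bt}(\mathbf f)| .
\]
Lee and Shuin \cite[Section 4]{LS} considered this operator and left its sharp
range open. Replacing H\"older's inequality by Young's in \eqref{pointwise}
determines the range up to its boundary.

\begin{thm}\label{multi}
Let $n\ge2$, $1<p_1,\dots,p_m\le\infty$, $1/r=\sum_j1/p_j$, and
\[
 \Lambda=\min_{\emptyset\ne J\subset\{1,\dots,m\}}
 \Big(\sum_{j\in J}\frac1{p_j'}+\sum_{j\notin J}\frac1{a_j}\Big).
\]
The estimate $\|\fM^{\ba}(\mathbf f)\|_r\lesssim\prod_j\|f_j\|_{p_j}$ holds if
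$\Lambda>1/n$. It fails if $\Lambda<1/n$, even when the supremum is restricted
to $t_1=\dots=t_m$.
\end{thm}

\begin{proof}
Let $f_j\ge0$. Write $\rho_j=|y_j|$, $u_j=\rho_j^{a_j}$, and $\Phi=\sum_ju_j$.
The hypersurface $\{\Phi=1\}$ in the variables $\rho_1,\dots,\rho_m$ has area
element $|\nabla\Phi|(\partial_m\Phi)^{-1}d\rho_1\cdots d\rho_{m-1}$, and
$|\nabla\Phi|\sim1$ on it. Hence, as in \eqref{polar},
\[
 \mathcal A^{\ba}_{\bt}(\mathbf f)(x)\sim(h_1*\dots*h_m)(1),\qquad
 h_j(u)=u^{\frac n{a_j}-1}\fA f_j(x,t_ju^{1/a_j})\,\chi_{(0,1)}(u).
\]

Suppose $\Lambda>1/n$. The convolution is an integral over the simplex
$\sum_ju_j=1$, where some $u_l$ is at least $1/m$. So we may fix $l$ and replace
$h_l$ by $h_l\chi_{[1/m,1)}$. Put $\alpha_l=n/p_l'$ and
$\alpha_j=\min\{n/p_j',n/a_j\}$ for $j\ne l$. Then
$\sum_j\alpha_j\ge n\Lambda>1$, so the exponents defined by
$1/s_j'=\alpha_j/\sum_i\alpha_i$ satisfy $1/s_j'<\alpha_j$ and
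$\sum_j1/s_j'=1$. By Young's inequality and \eqref{dyadic}, which is needed for
only finitely many $k$ when $j=l$, the convolution is at most
\[
 \prod_j\|h_j\|_{s_j}\lesssim\prod_j\cN_{s_j}f_j(x).
\]
H\"older's inequality and Proposition \ref{linear} give the estimate.

Conversely, suppose that the estimate holds with $t_1=\dots=t_m$. Fix a nonempty
set $J$ and $l\in J$, and let $\rho_*\in(0,1]$ solve
$\sum_{j\in J}\rho_*^{a_j}=1$. For a large constant $K$ and small $\delta>0$,
take $f_j=\chi_{B(0,K\delta)}$ if $j\in J$ and $f_j=\chi_{B(0,K)}$ if
$j\notin J$. For $1\le|x|\le2$, choose every $t_j$ equal to $|x|/\rho_*$.
Restrict the integral over the simplex to the set where
\[
 |u_j-\rho_*^{a_j}|<\delta\quad(j\in J\setminus\{l\}),\qquad
 0<u_j<\delta\quad(j\notin J).
\]
There $|u_l-\rho_*^{a_l}|<m\delta$. For $j\in J$ we thus have
$t_ju_j^{1/a_j}=|x|+O(\delta)$, so that $h_j(u_j)\gtrsim\delta^{n-1}$. For
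$j\notin J$ we have $h_j(u_j)=u_j^{n/a_j-1}$. Integrating in the variables
$u_j$, $j\ne l$, and applying the assumed estimate, we find
\[
 \delta^{\,n|J|-1+\sum_{j\notin J}n/a_j}\lesssim\delta^{\,\sum_{j\in J}n/p_j}.
\]
Letting $\delta\to0$ shows that $\Lambda\ge1/n$.
\end{proof}

\begin{rem}
For $m=2$, the condition $\Lambda>1/n$ is \eqref{range}. For $m\ge3$, the sets
with $1<|J|<m$ give restrictions which are absent from the arXiv version of
\cite{LS}. For example, if $m=3$ and $a_1,a_2\le n<a_3$, then $J=\{1,2\}$
excludes $p_1$ and $p_2$ from being simultaneously close to $1$. The trilinear
range stated in Theorem 4.1 of that version needs this additional restriction.
The bilinear theorem is not affected.
\end{rem}

\end{document}
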